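# Ruin with risky investments in the Sparre Andersen model: sharp asymptotics for arbitrary interarrival times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Sparre Andersen model whose reserve is invested in a geometric Lévy process with Cramér exponent $\beta$. Eberlein, Kabanov and Schmidt proved that the ruin probability satisfies $\Psi(u)\asymp u^{-\beta}$, and Promyslov proved that $u^\beta\Psi(u)$ converges. Both results concern non-life insurance and require an exponential moment of the interarrival time. We remove all assumptions on that time and treat the non-life, annuity and mixed models together. We identify the limit, and we give necessary and sufficient conditions for $\Psi(u)\asymp u^{-\beta}$ under sharp moment conditions on the jumps. When the mean interarrival time is infinite, the power law survives in the annuity model. In the non-life model it acquires a logarithmic correction, which we compute under regular variation.

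## 1. Introduction

### 1.1 The model

The reserve solves
$$X_t=u+\int_0^tX_{s-}\,dR_s+ct+\sum_{k=1}^{N_t}\xi_k .$$
The asset price is $\mathcal E(R)=e^{V}$, where $V$ is a non-deterministic Lévy process. We put $Z=-V$. The counting process $N$ jumps at $0<T_1<T_2<\cdots$, and $T_0=0$. The pairs $(T_k-T_{k-1},\xi_k)$ are i.i.d. copies of a pair $(T,\xi)$ and are independent of $V$.

The signs of $c$ and $\xi$ are arbitrary, and $\xi$ may depend on $T$. The *non-life* model has $c>0>\xi$, the *annuity* model has $c<0<\xi$, and in the *mixed* model $\xi$ takes both signs. The ruin probability is $\Psi(u)=\mathbf P(X_t\le0\text{ for some }t)$.

Throughout we assume Cramér's condition:
$$\mathbf Ee^{\beta Z_1}=1\quad\text{for some }\beta>0 .$$

### 1.2 Known results

The results for renewal arrivals listed below assume that $T$ and $\xi$ are independent and that, for some $\varepsilon>0$,
$$\mathbf Ee^{\varepsilon T}<\infty,\qquad \mathbf Ee^{(\beta+\varepsilon)Z_1}<\infty,\qquad \mathbf E|\xi|^\beta<\infty. \tag{H}$$

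* Eberlein, Kabanov and Schmidt [EKS] proved for the non-life model, under a sufficient support condition, that
$$0<\liminf_{u\to\infty}u^\beta\Psi(u)\le\limsup_{u\to\infty}u^\beta\Psi(u)<\infty. \tag{1}$$
* Kabanov and Promyslov [KPr] extended (1) to the annuity and mixed models. Kabanov, Legenkiy and Promyslov [KLP] weakened the sufficient support conditions.
* Promyslov [P1] proved that $u^\beta\Psi(u)$ converges in the non-life model when $Z_T$ is non-lattice. He lists as open the annuity and mixed models, a formula for the limit, and a rate of convergence.

For Lévy business processes, which include Poisson arrivals, see [Pa, KPe].

Kevei [Ke] treats perpetuities whose tilted mean is infinite; see [P2] for an application to ruin. His theorem needs a moment of order greater than $\beta$ for the additive term. If $\mathbf ET=\infty$, the discounted claim $e^{Z_T}\xi$ of the non-life model has no such moment.

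### 1.3 New results

We assume only
$$\mathbf E(\xi^-)^\beta<\infty,\qquad \mathbf E\ln(1+\xi^+)<\infty. \tag{M}$$
Put
$$\mu=\mathbf EZ_1e^{\beta Z_1}\in(0,\infty],\qquad a=\operatorname{ess\,sup}Z_1\in(0,\infty],\qquad \bar t=\operatorname{ess\,sup}T .$$
Let $\ell(t)=(1-e^{-at})/a$, with $\ell=0$ if $a=\infty$. By Lemma 7 below, $a<\infty$ only if $V$ has finite variation and no downward jumps.

Call the model **degenerate** if one of the following holds:

* **(D1)** $c\ge0$ and $\xi\ge-c\,\ell(T)$ a.s.
* **(D2)** $c<0$, $a<\infty$, $\bar t<\infty$, and $\xi\ge|c|e^{a\bar t}\ell(T)$ a.s.

Let $d$ be the largest number with $Z_T\in d\mathbb Z$ a.s., and let $d=0$ if $Z_T$ is non-arithmetic. We have $d=0$ unless $V$ is a compound Poisson process with drift [Sa, Theorem 27.4].

Under the measure $\tilde{\mathbf P}$, let $Z$ be the Esscher-transformed Lévy process, with density $e^{\beta Z_t}$ on $[0,t]$. The pairs keep their law and remain independent of $Z$. Define
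$$\eta_k=-\xi_k,\qquad A_k=e^{Z_{T_k}},\qquad J_k=\int_{T_{k-1}}^{T_k}e^{Z_s-Z_{T_k}}ds,$$
$$D_j=\sum_{i>j}\frac{\eta_i-cJ_i}{A_{i-1}},\qquad G_l=\sup_{j\ge l}\Big(D_j+\frac{\eta_{j+1}^-}{A_j}\Big)^+,\qquad K=\frac1\beta\,\tilde{\mathbf E}\big[G_0^\beta-G_1^\beta\big]. \tag{2}$$
Under (M) the series converge $\tilde{\mathbf P}$-a.s. The integrand defining $K$ is nonnegative.

**Theorem 1.** *Assume* (M). *With the convention $1/\infty=0$, put*
$$C_*=\begin{cases}\dfrac{K}{\mu\,\mathbf ET}&\text{if }c\ge0\text{ or }\mathbf ET<\infty,\\[3mm] \dfrac{|c|^\beta}{\mu}\,\tilde{\mathbf E}\Big(\displaystyle\int_0^\infty e^{-Z_s}ds\Big)^{\beta-1}&\text{if }c<0\text{ and }\mathbf ET=\infty.\end{cases}$$
*In each case the $\tilde{\mathbf P}$-expectation is finite, and*
$$e^{-\beta d}C_*\le\liminf_{u\to\infty}u^\beta\Psi(u)\le\limsup_{u\to\infty}u^\beta\Psi(u)\le e^{\beta d}C_* .$$
*In particular, $u^\beta\Psi(u)\to C_*$ if $Z_T$ is non-arithmetic. Moreover,* (1) *holds if and only if the following three conditions hold:*

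1. *$\mu<\infty$;*
2. *$\mathbf ET<\infty$ or $c<0$;*
3. *the model is not degenerate.*

*In a degenerate model, $\Psi(u)=0$ for all large $u$.*

Thus the exponential moment in [EKS] and [P1] can be replaced by $\mathbf ET<\infty$, and by nothing weaker. In the annuity model no moment of $T$ is needed.

Degeneracy does occur. Take $T=1$, $c=1$, $\xi=-1/2$, and let $V_t+t$ be compound Poisson with rate 2 and standard exponential jumps. Then (H) holds with $\beta=1$ and $Z_T$ is non-lattice, but (D1) holds. Such models must therefore also be excluded from the positivity assertion in [P1].

The next result shows that neither half of (M) can be weakened.

**Theorem 2.** *Let $\mu\,\mathbf ET<\infty$. If only the first condition in* (M) *fails, then $u^\beta\Psi(u)\to\infty$. If only the second fails, then $u^\beta\Psi(u)\to0$.*

When $c\ge0$ and $\mathbf ET=\infty$, Theorem 1 gives $\Psi(u)=o(u^{-\beta})$. The missing factor is the claim intensity at time $\mu^{-1}\ln u$.

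**Theorem 3.** *Let $c\ge0$ and $d=0$, let $T$ and $\xi$ be independent, and let the model be non-degenerate. Suppose that $\mathbf Ee^{(\beta+\varepsilon)Z_1}$ and $\mathbf E|\xi|^{\beta+\varepsilon}$ are finite for some $\varepsilon>0$. Suppose also that*
$$\mathbf E(N_{t+h_0}-N_t)\sim h_0\lambda(t),\qquad t\to\infty, \tag{3}$$
*for some $h_0>0$ and some positive regularly varying function $\lambda$. Then $0<K<\infty$ and*
$$\Psi(u)\sim\frac K\mu\,\lambda\Big(\frac{\ln u}\mu\Big)u^{-\beta}.$$

For example, let $\mathbf ET=\infty$ and let $\mathbf P(T>t)$ be regularly varying with index $-\alpha\in[-1,0)$. If $\alpha\le1/2$, assume also that $\mathbf P(t<T\le t+1)=O(\mathbf P(T>t)/t)$. The strong renewal theorem [Er, CD] gives (3) with $1/\lambda(t)=\Gamma(\alpha)\Gamma(2-\alpha)\mathbf E(T\wedge t)$. Hence
$$\Psi(u)\sim\frac{K}{\Gamma(\alpha)\Gamma(2-\alpha)\,\mu^{\alpha}}\cdot\frac{u^{-\beta}}{\mathbf E(T\wedge\ln u)} .$$

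Finally, hypotheses close to (H) give a rate of convergence in all three models.

**Theorem 4.** *Suppose that $\mathbf Ee^{\varepsilon T}$, $\mathbf Ee^{(\beta+\varepsilon)Z_1}$ and $\mathbf E|\xi|^{\beta+\varepsilon}$ are finite for some $\varepsilon>0$, and that the law of $Z_T$ has a nonzero absolutely continuous component. Then $\Psi(u)=C_*u^{-\beta}+O(u^{-\beta-\delta})$ for some $\delta>0$.*

Our starting point is Goldie's implicit renewal theory [Go]. Other tilted-measure representations of tail constants appear in [ESZ, CV], and their link with the growth of finite-horizon $\beta$-moments appears in [BCDZ]. The key observation here is that, after tilting and time reversal, $J_k$ is stochastically dominated by $\int_0^\infty e^{-Z_s}ds$ whatever the law of $T$.

## 2. Tools

The letter $C$ denotes finite constants that may change from line to line. For $w,b\ge0$, $\theta>0$ and $0<p\le\min(1,\theta)$,
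$$(w+b)^\theta-w^\theta\le C\big(b^\theta+1_{\{\theta>1\}}bw^{\theta-1}\big),\qquad w^\theta-((w-b)^+)^\theta\le Cw^{\theta-p}(w\wedge b)^p. \tag{4}$$
For nonnegative random variables $F,F'$, Fubini's theorem gives
$$\int_{\mathbb R} e^{\theta x}\big|\mathbf P(F>e^x)-\mathbf P(F'>e^x)\big|dx\le\theta^{-1}\mathbf E|F^\theta-F'^{\,\theta}|. \tag{5}$$
If the right side is finite, equality holds once the absolute values are removed.

### 2.1 Renewal theory

In this subsection, $M,M_1,M_2,\dots$ are any positive non-constant i.i.d. variables with $\mathbf EM^\beta=1$. Then $\mathbf EM^p<1$ for $0<p<\beta$, so $M_1\cdots M_n\to0$ a.s. The probability measure $\nu(dx)=e^{\beta x}\mathbf P(\ln M\in dx)$ has mean $m\in(0,\infty]$. Let $d$ be its span and let $U=\sum_{n\ge0}\nu^{*n}$.

Blackwell's theorem on the line [Fe, XI.9] states that
$$\sup_xU([x,x+1])<\infty,\qquad U([x,x+h))\to h/m\quad(x\to\infty). \tag{6}$$
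Here $h>0$ is arbitrary if $d=0$, and $h=d$ otherwise. For a function $\varphi$, write $\varphi_h(x)=h^{-1}\int_x^{x+h}\varphi$.

**Lemma 5** (after [Go]). *Let $W\ge0$ be finite and independent of $M$. Put*
$$f(x)=e^{\beta x}\mathbf P(W>e^x),\qquad g(x)=f(x)-e^{\beta x}\mathbf P(MW>e^x).$$
*If $g\in L^1$, then*
$$f_h(x)=(g_h*U)(x)=\frac1h\int g(y)\,U([x-y,x-y+h))\,dy, \tag{7}$$
*and all limit points of $f$ at $+\infty$ lie between $e^{-\beta d}m^{-1}\int g$ and $e^{\beta d}m^{-1}\int g$.*

*Proof.* Take $W$ independent of $(M_k)$. Telescoping gives
$$f(x)=\sum_{k<n}(g*\nu^{*k})(x)+e^{\beta x}\mathbf P(M_1\cdots M_nW>e^x).$$
Average over $[x,x+h]$ and let $n\to\infty$ to get (7). By dominated convergence, $f_h(x)\to m^{-1}\int g$ for $h$ as in (6). Since $e^{-\beta x}f(x)$ is nonincreasing,
$$e^{-\beta h}f_h(x)\le f(x)\le e^{\beta h}f_h(x-h). \tag{8}$$
Take $h=d$, or let $h\downarrow0$ if $d=0$. ∎

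**Lemma 6.** *Let $(M_k,q_k)$ be i.i.d., with $q_k\ge0$ and $\mathbf Eq_1^\beta<\infty$. Put $\Sigma_n=\sum_{k\le n}M_1\cdots M_{k-1}q_k$. Then*
$$\mathbf E\Sigma_\infty^p<\infty\ \ (0<p<\beta),\qquad \mathbf E\Sigma_n^\beta\le Cn,\qquad \mathbf P(\Sigma_\infty>u)\le Cu^{-\beta}.$$
*If $m=\infty$, the last probability is $o(u^{-\beta})$.*

*Proof.* The first claim follows from $\mathbf EM^p<1$, by subadditivity or Minkowski's inequality.

For $n\le\infty$, write $\Sigma_n=q_1+M_1\Sigma'_{n-1}$, where $\Sigma'$ is a copy of $\Sigma$ independent of $(M_1,q_1)$. By (4), Hölder's inequality and the first claim,
$$0\le\mathbf E\big[\Sigma_n^\beta-(M_1\Sigma'_{n-1})^\beta\big]\le C$$
uniformly in $n$. For finite $n$ this gives the second claim. For $n=\infty$ it allows us to apply (5) and Lemma 5, which give the rest. ∎

### 2.2 The Lévy process

Put $I_t=\int_0^te^{Z_s}ds$ and $\hat I_t=\int_0^te^{-Z_s}ds$. Choose $r$ with $\mathbf P(\inf_{s\le1}Z_s\ge-r)\ge1/2$. The strong Markov property gives
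$$\mathbf P\Big(\sup_{s\le1}Z_s>x\Big)\le2\mathbf P(Z_1\ge x-r),$$
so $\mathbf EI_1^\beta<\infty$. Hence Lemma 6 applies to $I_n$, split into unit time intervals. It also applies to $\hat I_n$ under $\tilde{\mathbf P}$, because $\tilde{\mathbf E}e^{-\beta Z_1}=1$. Therefore
$$\mathbf EI_t^\beta\le C(1+t),\qquad \mathbf P(I_\infty>u)\le Cu^{-\beta},\qquad \tilde{\mathbf E}\hat I_\infty^{\,p}<\infty\ \ (0<p<\beta). \tag{9}$$

**Lemma 7.** *The following statements hold under both $\mathbf P$ and $\tilde{\mathbf P}$.*

1. *If $a<\infty$, then $Z_t-at$ is nonincreasing.*
2. *For $t>0$, the point $(e^{-at},\ell(t))$ lies in the support of $(e^{-Z_t},\hat I_t)$.*
3. *If $a=\infty$, then $I_t$ is unbounded for each $t>0$.*

*Proof.* The two measures are equivalent on finite horizons, so we work under $\mathbf P$. Essential suprema add over independent summands, so $\operatorname{ess\,sup}Z_{1/k}=a/k$. Together with right-continuity, this gives statement 1.

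Fix $0<a'<a$ and $\varepsilon>0$, and let $Z'_s=Z_s-a's$. For large $k$, both events $\{Z'_{1/k}\ge0\}$ and $\{\inf_{s\le1/k}Z'_s\ge-\varepsilon\}$ have positive probability. By Harris's inequality, increasing events of independent variables are positively correlated. Apply it to the increments on dyadic grids and pass to the limit. This shows that the intersection of the two events has positive probability.

Concatenating independent blocks of length $1/k$, we get
$$\mathbf P(Z_s\ge a's-\varepsilon\text{ for all }s\le t)>0 .$$
Letting $a'\uparrow a$ and $\varepsilon\downarrow0$, and using statement 1, we obtain statements 2 and 3. ∎

### 2.3 Cycles

From now on, $M_k=A_k/A_{k-1}$ and $S_k=Z_{T_k}$. Then $\nu$ is the $\tilde{\mathbf P}$-law of $S_1$, and $m=\mu\,\mathbf ET$.

The *cycles* $(M_k,J_k,\eta_k)$ are i.i.d. under both measures. On the first $n$ cycles, $d\tilde{\mathbf P}/d\mathbf P=A_n^\beta$. We often omit the index 1. Time reversal of $Z$ shows that, under either measure,
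$$\text{given }T=t\text{ and }\xi,\text{ the pair }(1/M,J)\text{ has the law of }(e^{-Z_t},\hat I_t). \tag{10}$$
By (9), $\tilde{\mathbf E}J^p<\infty$ for $0<p<\beta$, whatever the law of $T$.

Under (M) we therefore have $\tilde{\mathbf E}\ln^+(|\eta|+J)<\infty$. Since $S_n/n\to m>0$ under $\tilde{\mathbf P}$,
$$\sum_{i\ge1}\frac{|\eta_i|+J_i}{A_{i-1}}<\infty\qquad\tilde{\mathbf P}\text{-a.s.} \tag{11}$$
So the variables in (2) are well defined, and $G_l\to0$.

As in [EKS], $X_t=e^{V_t}(u-Y_t)$, where
$$Y_t=-cI_t+\sum_{k\le N_t}A_k\eta_k .$$
Let $W=\sup_tY_t$ and $W_n=\sup_{t\le T_n}Y_t$. Since $\mathbf P(W>u)\le\Psi(u)\le\mathbf P(W>u-1)$, it suffices to prove all our theorems for $\mathbf P(W>u)$.

The process $Y$ is monotone between jumps, so
$$W_n=\max_{1\le k\le n}\Big(\sum_{i\le k}A_i(\eta_i-cJ_i)+A_k\eta_k^-\Big)^+. \tag{12}$$
Splitting off the first cycle gives
$$W_n=M\Phi(W'_{n-1}),\qquad W=M\Phi(W'),\qquad \Phi(w)=\big((w+\eta)^+-cJ\big)^+. \tag{13}$$
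Primes denote copies built from cycles $2,3,\dots$. From now on, $f$ and $g$ are the functions of Lemma 5 for this $W$.

## 3. The constant $K$

In this section we assume (M), and that $c\ge0$ or $\mathbf ET<\infty$.

**Proposition 8.** *We have $\mathbf P(W>u)\le Cu^{-\beta}$, $g\in L^1$, and*
$$\int g=\beta^{-1}\mathbf E\big[W^\beta-(MW')^\beta\big]=K<\infty .$$

*Proof.* Put $b_k=\eta_k^++c^-J_k$ and $\underline b=\eta^-+c^+J$. Then
$$(w-\underline b)^+\le\Phi(w)\le w+b .$$
By (9), $\tilde{\mathbf E}J^\beta=\mathbf EI_T^\beta\le C(1+\mathbf ET)$. Since $c^-=0$ or $\mathbf ET<\infty$, it follows that
$$\mathbf E(Mb)^\beta=\tilde{\mathbf E}b^\beta<\infty .$$
Also $\tilde{\mathbf E}\ln^+\underline b<\infty$. Since $W\le\sum_kA_kb_k$, Lemma 6 gives the tail bound and $\mathbf EW_n^\beta<\infty$.

*Step 1: the forward limit.* Take $p=\min(1,\beta/2)$. By (4) and (13), for all $n\le\infty$,
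$$\big|W_n^\beta-(MW'_{n-1})^\beta\big|\le CM^\beta\Big(b^\beta+1_{\{\beta>1\}}b\,W'^{\,\beta-1}+W'^{\,\beta-p}(W'\wedge\underline b)^p\Big).$$
The tail bound implies $\mathbf E[W^{\beta-p}(W\wedge z)^p]\le C(1+\ln^+z)$ for $z\ge0$. So the right side is integrable. By (5) and dominated convergence, $g\in L^1$ and
$$\beta\int g=\mathbf E\big[W^\beta-(MW')^\beta\big]=\lim_n\mathbf E\big[W_n^\beta-W_{n-1}^\beta\big]. \tag{14}$$

*Step 2: reversal.* Put
$$G_{l,n}=\max_{l\le j<n}\Big(\sum_{i=j+1}^n\frac{\eta_i-cJ_i}{A_{i-1}}+\frac{\eta^-_{j+1}}{A_j}\Big)^+,$$
where an empty maximum is 0. Reverse the order of the first $n$ cycles in (12), and set $j=n-k$. This turns $(W_n/A_n,W_{n-1}/A_n)$ into $(G_{0,n},G_{1,n})$. Hence
$$\mathbf E\big[W_n^\beta-W_{n-1}^\beta\big]=\tilde{\mathbf E}\big[G_{0,n}^\beta-G_{1,n}^\beta\big].$$
By (11), $G_{l,n}\to G_l$ $\tilde{\mathbf P}$-a.s.

*Step 3: domination.* Let $\bar G=\sum_{i\ge1}b_i/A_{i-1}$. By Lemma 6 under $\tilde{\mathbf P}$, it has all moments of order less than $\beta$. We have $0\le G_{0,n}-G_{1,n}\le b$ and $G_{1,n}\le\bar G'/M$. Thus
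$$0\le G_{0,n}^\beta-G_{1,n}^\beta\le C\big(b^\beta+1_{\{\beta>1\}}\,bM^{1-\beta}\bar G'^{\,\beta-1}\big). \tag{15}$$
For $\beta>1$ we have $\tilde{\mathbf E}[bM^{1-\beta}]=\mathbf E[Mb]<\infty$. So the bound in (15) is $\tilde{\mathbf P}$-integrable, and the limit in (14) equals $\beta K$. ∎

**Proposition 9.** *$K=0$ if and only if the model is degenerate. In that case $W$ is bounded.*

*Proof. Degenerate models.* Under (D1), Lemma 7 gives $J\ge\ell(T)$, so $\eta-cJ\le0$. By (13) and induction, $W=0$.

Under (D2), put $w_0=|c|(e^{a\bar t}-1)/a$. By Lemma 7, $M\le e^{aT}$ and $MJ=I_T\le e^{aT}\ell(T)$. If $W'_{n-1}\le w_0$, then (13) gives
$$W_n\le e^{aT}\max\{|c|\ell(T),\ |c|\ell(T)+w_0-\xi\}\le w_0 .$$
The last step uses $|c|\ell(T)-\xi\le-aw_0\ell(T)=-w_0(1-e^{-aT})$. Hence $W\le w_0$.

In both cases $W$ is bounded, so $\beta K=\mathbf EW^\beta-\mathbf EM^\beta\,\mathbf EW^\beta=0$.

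*The converse.* Suppose that $K=0$, and work under $\tilde{\mathbf P}$. Then $G_0=G_1$ a.s. The pair $(A_lG_l,A_lG_{l+1})$ has the law of $(G_0,G_1)$, so all the $G_l$ coincide. Since $G_l\to0$, we get $G_0=0$, and so $D_0+\eta^-\le0$ a.s.

Let $r=\operatorname{ess\,sup}D_0\in(-\infty,0]$. We have $D_0=\eta-cJ+D_0'/M$, where $D'_0$ is a copy of $D_0$ independent of the first cycle. Therefore, a.s.,
$$\eta-cJ+r/M\le r,\qquad \eta^+-cJ+r/M\le0. \tag{16}$$
These are closed conditions on $(1/M,J)$. By (10) and Lemma 7, a.s.,
$$\eta-c\ell(T)+re^{-aT}\le r,\qquad -c\ell(T)+re^{-aT}\le0. \tag{17}$$

If $c\ge0$, the first inequality in (17) gives $\eta\le c\ell(T)$, which is (D1).

If $c<0$, the second inequality in (16) gives $|c|I_T\le-r$, so $a<\infty$ by Lemma 7. The second inequality in (17) then gives $-ar\ge|c|(e^{aT}-1)$ a.s. Hence $\bar t<\infty$ and $-ar\ge|c|(e^{a\bar t}-1)$. The first inequality in (17) now yields
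$$\xi\ge(|c|-ar)\ell(T)\ge|c|e^{a\bar t}\ell(T),$$
which is (D2). ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

If $c\ge0$ or $\mathbf ET<\infty$, every assertion follows from Lemma 5 and Propositions 8 and 9.

Now let $c<0$ and $\mathbf ET=\infty$. Such a model is never degenerate, and $m=\infty$. We compare $W$ with $F=|c|I_\infty$.

*The tail of $F$* (compare [Ri]). Apply the case already proved to the auxiliary model with $\xi=0$ and a standard exponential interarrival time $T^\circ$. In that model $W=F$. Its span $d^\circ$ is at most $d$, because $d^\circ>0$ forces $Z_t\in d^\circ\mathbb Z$ for all $t$.

By (10), its pair $(G_0,G_1)$ has the law of $|c|(L_0,L_{T^\circ})$, where $L_t=\int_t^\infty e^{-Z_s}ds$. Moreover,
$$L_0^\beta-L_{T^\circ}^\beta=\beta\int_0^{T^\circ}e^{-Z_t}L_t^{\beta-1}dt,\qquad \tilde{\mathbf E}\big[e^{-Z_t}L_t^{\beta-1}\big]=\tilde{\mathbf E}\hat I_\infty^{\,\beta-1}.$$
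So its constant $K$ equals $|c|^\beta\tilde{\mathbf E}\hat I_\infty^{\,\beta-1}$, which is therefore finite, and is clearly positive. Thus $\mathbf P(F>u)$ satisfies the bounds claimed for $\Psi(u)$.

*Upper bound for $W$.* We have $W\le F+\sum_kA_k\eta_k^+$. By Lemma 6 with $m=\infty$, the sum has tail $o(u^{-\beta})$. Hence, for $0<\varepsilon<1$,
$$\mathbf P(W>u)\le\mathbf P(F>(1-\varepsilon)u)+o(u^{-\beta}).$$
Lemma 6 also gives $\mathbf P(\sup_kA_k>u)=o(u^{-\beta})$.

*Lower bound for $W$.* It suffices to show that, for every $\varepsilon>0$,
$$\mathbf P\big(W\le u,\ F>(1+2\varepsilon)u\big)=o(u^{-\beta}). \tag{18}$$
Use the right-continuous filtration of $Z$, enlarged at time 0 by all the pairs. Fix $\delta\in(0,1)$ and $u>1/\delta$. Put
$$\sigma=\inf\{t:e^{Z_t}>\delta u\},\qquad n^*=\min\{n:T_n\ge\sigma\}.$$
For an event $E\subset\{\sigma<\infty\}$ determined by time $\sigma$,
$$\mathbf P(E)=\tilde{\mathbf E}[e^{-\beta Z_\sigma};E]\le(\delta u)^{-\beta}\tilde{\mathbf P}(E). \tag{19}$$

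On $\{\sigma<\infty\}$ we have
$$W\ge Y_{T_{n^*}-}\ge F-A_{n^*}F^*-\sum_{k\ge1:\,T_k<\sigma}A_k\eta_k^-,$$
where $F^*$ is a copy of $F$ independent of the past at time $T_{n^*}$. So the event in (18) is contained in the union of
$$E_1=\{\sigma=\infty,\ F>u\},\qquad E_2=\{\sigma<\infty,\ A_{n^*}F^*>\varepsilon u\},$$
$$E_3=\Big\{\sigma<\infty,\ \sum_{T_k<\sigma}A_k\eta_k^->\varepsilon u\Big\}.$$

For $E_1$, apply the strong Markov property when $|c|I_t$ reaches $u/2$. By (9),
$$\mathbf P(E_1)\le\mathbf P(F>u/2)\,\mathbf P\big(F>1/(2\delta)\big)\le C\delta^\beta u^{-\beta}.$$
For $E_2$, by (9) and (19),
$$\mathbf P(E_2)\le\mathbf P\Big(\sup_kA_k>\delta^2u\Big)+(\delta u)^{-\beta}\mathbf P(F>\varepsilon/\delta^2)\le o(u^{-\beta})+C(\delta/\varepsilon)^\beta u^{-\beta}.$$
For $E_3$, note that $T_k<\sigma$ implies $A_k\le u$. Hence
$$\tilde{\mathbf P}(E_3)\le\sum_{k\ge1}\tilde{\mathbf E}\Big[1\wedge\frac{A_k\eta_k^-}{\varepsilon u};\,A_k\le u\Big]=(\chi*U)(\ln u),$$
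where $\chi(x)=\tilde{\mathbf E}[1\wedge(e^{S_1-x}\eta^-/\varepsilon);\,S_1\le x]$. Summing under the expectation gives
$$\sum_{j\in\mathbb Z}\sup_{[j,j+1]}\chi\le C\big(1+\mathbf E\ln^+(\eta^-/\varepsilon)\big)<\infty .$$
By (6) with $m=\infty$ and dominated convergence, $(\chi*U)(x)\to0$. By (19), $\mathbf P(E_3)=o(u^{-\beta})$.

Letting $u\to\infty$ and then $\delta\downarrow0$ proves (18). ∎

### Proof of Theorem 2

We use the fact that $W$ is nondecreasing in each $\eta_k$.

*Suppose that $\mathbf E(\eta^+)^\beta=\infty$.* We may assume that $\mathbf E\ln^+|\eta|<\infty$. Otherwise, replace $\eta_k$ by $\eta_k\wedge\zeta_k$, where the $\zeta_k$ are i.i.d., independent of everything else, and $\mathbf P(\zeta_k>x)=x^{-\beta}$ for $x\ge1$. The logarithmic moment becomes finite. The $\beta$-moment of the positive part is still at least $\beta\int_1^\infty x^{-1}\mathbf P(\eta>x)dx=\infty$.

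Put
$$\Xi=|c|J_1+\sum_{i\ge2}\frac{|\eta_i|+|c|J_i}{A_{i-1}} .$$
The sum is $1/M$ times a finite variable independent of the first cycle. By (9), (10) and $\tilde{\mathbf E}e^{-\beta Z_t}=1$, there is a constant $r$ with $\tilde{\mathbf P}(\Xi\le r\mid T_1,\eta_1)\ge1/2$ a.s.

In the model with jumps $\eta_k\wedge L$, we have $G_1\le\Xi$ and $G_0\ge\eta_1\wedge L-\Xi$. Its constant $K_L$ therefore satisfies
$$\beta K_L\ge\tfrac12\mathbf E\big((\eta\wedge L-r)^+\big)^\beta-r^\beta\to\infty\qquad(L\to\infty).$$
Theorem 1 and monotonicity give $u^\beta\Psi(u)\to\infty$.

*Suppose that $\mathbf E\ln^+\eta^-=\infty$.* By the Borel–Cantelli lemma, $\limsup_n n^{-1}\ln^+\eta_n^-=\infty$. Since $S_n/n\to m<\infty$, we get $\sum_i\eta_i^-/A_{i-1}=\infty$ $\tilde{\mathbf P}$-a.s.

In the model with jumps $\eta_k\vee(-L)$, the term $j=0$ in $G_0$ is at most
$$\Big(\bar G-\sum_{i\ge2}\frac{\eta_i^-\wedge L}{A_{i-1}}\Big)^+ .$$
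So, a.s., $G_0=G_1$ for all large $L$. The bound (15) does not depend on $L$, and hence $K_L\to0$. Theorem 1 and monotonicity give $u^\beta\Psi(u)\to0$. ∎

## 5. Proof of Theorem 3

We know from Section 3 that $0<K<\infty$. Write
$$\lambda_x=\lambda(x/\mu),\qquad v(t)=h_0^{-1}\sum_{n\ge0}\mathbf P(t-h_0<T_n\le t).$$
The function $v$ is bounded, and $v\sim\lambda$ by (3). We use two facts about $Z$ under $\tilde{\mathbf P}$.

**(F1)** The measure $\Lambda=\int_0^\infty\tilde{\mathbf P}(Z_t\in\cdot)\,dt$ is uniformly bounded on unit intervals, and $\Lambda(x+\cdot)\to\mu^{-1}\mathrm{Leb}$ vaguely as $x\to\infty$. This is (6) for $Z$ sampled at Poisson times, which is non-arithmetic because $d^\circ\le d=0$.

**(F2)** For $r,\rho>0$ there is $c_1>0$ such that
$$\tilde{\mathbf P}(|Z_t-x|\le r)\le Ce^{-c_1(t+x)}\quad\text{whenever }x>0\text{ and }|\mu t-x|\ge\rho x .$$
This is Chernoff's bound, since $\tilde{\mathbf E}e^{s(Z_t-\mu t)}\le e^{Cs^2t}$ for small $|s|$.

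### Step 1: a weighted local bound

For $0\le q<\beta/2$, put
$$\Theta_q(x)=\sum_{n\ge1}\tilde{\mathbf E}[J_n^q;\,|S_n-x|\le1].$$
We claim that $\Theta_q$ is bounded on $\mathbb R$ and is $O(\lambda_x)$ as $x\to\infty$.

We have $J_n\le\int_0^{T_n}e^{Z_y-Z_{T_n}}dy$. By time reversal, the $n$-th term, conditioned on $T_n=s$, is at most $\tilde{\mathbf E}[\hat I_s^{\,q};|Z_s-x|\le1]$.

Choose $r$ with $\tilde{\mathbf P}(\sup_{y\le h_0}|Z_y|\le r-1)\ge1/2$. For each $t\in[s,s+h_0)$, the last expectation is at most $2\tilde{\mathbf E}[\hat I_t^{\,q};|Z_t-x|\le r]$. Averaging over $t$ and summing over $n$ gives
$$\Theta_q(x)\le2\int_0^\infty v(t)\,\tilde{\mathbf E}[\hat I_t^{\,q};|Z_t-x|\le r]\,dt. \tag{20}$$

Apply the strong Markov property at $\inf\{t:\hat I_t^{\,q}>z\}$, use (F1), and integrate over $z>0$. This yields
$$\int_0^\infty\tilde{\mathbf E}[\hat I_t^{\,q};|Z_t-x|\le r]\,dt\le C\,\tilde{\mathbf E}\hat I_\infty^{\,q}<\infty .$$
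So $\Theta_q$ is bounded.

On the range $|\mu t-x|\le x/2$ we have $v(t)\le C\lambda_x$ for large $x$. The remaining range contributes an exponentially small amount to (20), by the Cauchy–Schwarz inequality, (9) and (F2). This proves the claim.

By regular variation, $1/\lambda_x\le x^{r_0}$ for some $r_0>0$ and all large $x$. Hence, for large $x$,
$$\Theta_q(x+y)\le C\lambda_x\quad(|y|\le x/2),\qquad \Theta_q(x+y)\le C\lambda_x(1+|y|)^{r_0}\quad(y\in\mathbb R). \tag{21}$$

### Step 2: a strong renewal theorem for $S_n$

We show that
$$\lambda_x^{-1}(\varphi*U)(x)\to\mu^{-1}\int\varphi \tag{22}$$
for every continuous $\varphi$ that decays exponentially at $\pm\infty$.

Let $\kappa=h_0^{-1}\int_0^{h_0}\tilde{\mathbf P}(Z_s\in\cdot)\,ds$. This is a probability measure with exponentially decaying tails, and
$$U*\kappa=\int_0^\infty v(t)\,\tilde{\mathbf P}(Z_t\in\cdot)\,dt .$$
Split the integral at $|\mu t-x|=\rho x$, use (F1), (F2) and regular variation, and let $\rho\downarrow0$. This gives
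$$\lambda_x^{-1}(U*\kappa)(x+\cdot)\to\mu^{-1}\mathrm{Leb}\quad\text{vaguely.}$$

By (21) with $q=0$, the measures $\lambda_x^{-1}U(x+\cdot)$ are vaguely relatively compact as $x\to\infty$. Let $U_\infty$ be a subsequential limit. Again by (21), it is uniformly bounded on unit intervals, and the convergence extends to continuous test functions with exponential decay. Hence $U_\infty*\kappa=\mu^{-1}\mathrm{Leb}$.

Since $U\ge U*\nu$, Fatou's lemma gives $U_\infty\ge U_\infty*\nu$. The nonnegative measure $U_\infty-U_\infty*\nu$ has zero convolution with $\kappa$, so it vanishes.

By the Choquet–Deny theorem [Fe, XI.9], bounded continuous solutions of $\psi=\psi*\nu$ are constant when $\nu$ is non-arithmetic. Apply this to $\psi=\varphi*U_\infty$ for continuous $\varphi$ with compact support. It follows that $U_\infty$ is translation invariant, so $U_\infty=\mu^{-1}\mathrm{Leb}$. This proves (22).

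### Step 3: conclusion

The function $g$ need not decay exponentially, so we truncate the last step of the walk.

Since $c\ge0$, we have $\Phi(w)=(w+B_1)^+$, where $B_n=\eta_n-cJ_n$. Put
$$\gamma(y,z)=e^{\beta y}\big(\mathbf P(W+z>e^y)-\mathbf P(W>e^y)\big).$$
Then $g(x)=\tilde{\mathbf E}\gamma(x-S_1,B_1)$. Fix $h>0$, and let $\gamma_h$ denote the average in the first variable.

Take $0<\delta<\min(\varepsilon,1/2,\beta/4)$, and set
$$\theta=\beta+\delta,\qquad w_n=1+|\eta_n|^\theta+J_n^{2\delta},\qquad e_\delta(y)=e^{-\delta|y|}.$$
The variable $W$ has all moments of order less than $\beta$. So (5), together with (4) for $p=2\delta$, gives $\int e^{\delta y}|\gamma(y,B_n)|dy\le Cw_n$. Also $|\gamma(y,z)|\le e^{\beta y}$. Therefore
$$|\gamma_h(y,B_n)|\le Cw_ne_\delta(y). \tag{23}$$

By (7),
$$f_h(x)=\sum_{n\ge1}\tilde{\mathbf E}\gamma_h(x-S_n,B_n).$$
Split each expectation according to whether $|S_n-S_{n-1}|\le L$.

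The first part equals $(\varphi^L*U)(x)$, where $\varphi^L(y)=\tilde{\mathbf E}[\gamma_h(y-S_1,B_1);|S_1|\le L]$. By (23), the limit (22) applies to $\varphi^L$, and $\int\varphi^L\to\int g=K$ as $L\to\infty$.

For the second part, choose $p>1$ with $p\theta\le\beta+\varepsilon$ and $2p\delta<\beta/2$. By (23) and Hölder's inequality, its modulus is at most
$$C\Big(\sum_{n\ge1}\tilde{\mathbf E}[w_n^pe_\delta(x-S_n)]\Big)^{1/p}\Big(\sum_{n\ge1}\tilde{\mathbf E}[e_\delta(x-S_n);|S_n-S_{n-1}|>L]\Big)^{1-1/p}.$$
The first sum is $O(\lambda_x)$, by (21) and the independence of $\eta_n$ and $S_n$. The second sum equals
$$(e_\delta*U)(x)-e_\delta(x)-(e_\delta^L*U)(x),\qquad e_\delta^L(y)=\tilde{\mathbf E}[e_\delta(y-S_1);|S_1|\le L].$$
By (22), its ratio to $\lambda_x$ tends to $2(\delta\mu)^{-1}\tilde{\mathbf P}(|S_1|>L)$.

Letting $x\to\infty$ and then $L\to\infty$, we obtain $f_h(x)/\lambda_x\to K/\mu$. Finally, apply (8) and let $h\downarrow0$. ∎

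## 6. Proof of Theorem 4

Let $H(q)=\ln\mathbf Ee^{qZ_1}$, and let $\theta=\beta+\delta$ with $\delta\in(0,1)$ small. By (13),
$$|W-MW'|\le Q:=M|\eta|+|c|I_T .$$
Doob's inequality gives $\mathbf E\sup_{s\le t}e^{\theta Z_s}\le Ce^{tH(\theta+\delta)}$, and $H(\theta+\delta)\to0$ as $\delta\downarrow0$. Conditioning on $(T,\xi)$ and using Hölder's inequality, we get $\mathbf EM^\theta+\mathbf EQ^\theta<\infty$ for small $\delta$. Since $\theta-1<\beta$, (4) and (5) yield
$$\int e^{\delta y}|g(y)|\,dy<\infty .$$

The law $\nu$ has positive mean, two-sided exponential moments and a nonzero absolutely continuous component. For such a law, Stone's theorem [St] gives
$$U((-\infty,x])=x/m+\mathrm{const}+O(e^{-rx})\qquad(x\to\infty)$$
for some $r>0$. We may take $r\le\delta$. Together with (6), this gives
$$|U([x,x+h))-h/m|\le Ce^{-rx}\qquad(x\in\mathbb R,\ 0<h\le1).$$

By (7), $|f_h(x)-K/m|\le Ce^{-rx}/h$. Taking $h=e^{-rx/2}$ in (8) gives $f(x)=C_*+O(e^{-rx/2})$. ∎
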